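\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Commutative Algebras of Toeplitz Operators\\
and Star Products of Wick Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{\mathrm{i}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Hk}{\mathcal H_k}
\newcommand{\h}{\mathfrak h}
\newcommand{\db}{\bar\partial}
\newcommand{\Aut}{\mathrm{Aut}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\labelenumi}{\roman{enumi}.)}
\numberwithin{equation}{section}
\newenvironment{PROOF}{\par\noindent{\sc Proof:}}
  {\hspace*{\fill}$\square$\par\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{DEFINITION}[LEMMA]{Definition}
\newtheorem{REMARK}[LEMMA]{Remark}
\newtheorem{DEDUCTION}[LEMMA]{Deduction}

\begin{document}
\maketitle

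\begin{abstract}
In this paper we study the spaces of smooth symbols that generate
commutative $C^*$-algebras of Toeplitz operators on all weighted Bergman
spaces of a bounded symmetric domain in $\CC^n$. We assume that the space
is rich, a condition which holds for instance for every self-adjoint
algebra of symbols containing $n$ functions that are independent on a
connected dense set. We show that commutativity is then equivalent to
invariance under an abelian group of automorphisms with a Lagrangian orbit.
For the unit ball this proves that the $n+2$ families found by
Quiroga-Barranco and Vasilevski are the only rich ones, which was expected
but known only for the disk. The proof compares the holomorphic and the
anti-holomorphic half of the Taylor series of a symbol, as they enter a
star product of Wick type. Its local part is valid on every K\"ahler
manifold and uses three orders of the commutator. Going on to all orders,
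we characterize by their Karabegov forms the star products of Wick type for
which the functions constant along a Lagrangian foliation commute. Finally
we show that richness is essential: Clifford systems yield algebras of
symbols on the ball whose Toeplitz operators commute although no group of
automorphisms, abelian or not, accounts for this.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Berezin \cite{Ber74}, Toeplitz operators on spaces of
holomorphic functions have been a basic model for the quantization of
K\"ahler manifolds. When the weight of the space tends to infinity, the
product of two Toeplitz operators has an asymptotic expansion which defines
a star product. This was proved for compact manifolds by Bordemann,
Meinrenken and Schlichenmaier \cite{BMS94,Sch00}, and for various
non-compact ones by Engli\v{s} \cite{Eng02} and by Ma and Marinescu
\cite{MM07}. The star product is of Wick type \cite{KS01}: it
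differentiates one factor in holomorphic and the other in anti-holomorphic
directions only. Such products were classified by Karabegov \cite{Kar96}.
Bordemann and Waldmann \cite{BW97} obtained one of them from Fedosov's
method, and Neumaier \cite{Neu03} showed that this method produces them
all.

Toeplitz operators rarely commute, and one would like to know when a large
family of them does. For the unit disk Grudsky, Quiroga-Barranco and
Vasilevski \cite{GQV06} found the answer. Under a richness assumption on
the $3$-jets of the symbols, the operators commute on all weighted Bergman
spaces exactly when the symbols are invariant under a one-parameter group
of M\"obius transformations. For the unit ball in $\CC^n$, Quiroga-Barranco
and Vasilevski \cite{QV07} proved that each of the $n+2$ conjugacy classes
of maximal connected abelian groups of automorphisms gives a commutative
algebra. In \cite{QV08} they characterized these examples under the
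\emph{assumption} that the level sets of the symbols form what they call a
Lagrangian frame. It was expected that commutativity by itself leaves no
other possibility; see the discussion in \cite{Vas10}, where it is also
shown that the symbols have to be closed under conjugation. Later work has
produced further sufficient conditions, from multiplicity-free
representations \cite{DOQ15} and from moment maps of abelian groups
\cite{QS21}. To our knowledge the converse has been proved only in complex
dimension one.

The aim of this paper is to prove the converse in every dimension and for
every bounded symmetric domain (Theorem~\ref{MainThm}). We only need that
the commutators are $o(k^{-3})$ along a sequence of weights $k\to\infty$.
As in \cite{GQV06} the symbols are assumed to be smooth and rich. To pass
from the local to the global statement we also assume that they are real
analytic, or that the set where $n$ of them are independent is connected
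and dense. We then show that without richness the converse fails, even for
algebras of symbols and even if non-abelian groups are admitted
(Theorem~\ref{CliffThm}).

Our method comes from \cite{Neu03}. It is shown there that any product
$f\star h$ of Wick type depends only on the holomorphic half of the
Fedosov-Taylor series of $f$ and on the anti-holomorphic half of that of
$h$. Each half can be read off by multiplying with monomials of the
opposite type. We apply this to a commutator. The product $b\star a$ sees
one half of the Taylor series of $b$, and $a\star b$ sees the other. If $b$
commutes with sufficiently many functions $a$, the two halves must agree in
the directions normal to the level sets. In degrees two and three this
produces a flat connection on the space of level sets, and the affine
functions of that connection generate the desired symmetries. The idea of
using exactly three orders of the expansion is due to \cite{GQV06}.

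Section~\ref{NotSec} fixes the notation and recalls the facts on star
products of Wick type that we need. In Section~\ref{TaySec} we relate the
commutator to the two halves of the Taylor series. Section~\ref{CharSec}
contains the local characterization of rich commuting spaces of functions,
and Section~\ref{KarSec} extends it to all orders in terms of Karabegov's
form. In Section~\ref{ToepSec} we pass to Toeplitz operators and prove the
main theorem. The examples without symmetry are constructed in
Section~\ref{CliffSec}. Appendix~\ref{StabSec} supplies a dimension
estimate used there.

{\bf Conventions:} Functions are complex-valued unless called real,
manifolds are connected, and repeated indices are summed. A real vector
field is called holomorphic if its $(1,0)$-part is.

\section{Notation and Basic Facts}
\label{NotSec}

Let $(M,\omega,I)$ be a K\"ahler manifold of complex dimension $n$ with
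Levi-Civita connection $\nabla$. In a holomorphic chart we write
$\omega=\im g_{\alpha\bar\beta}\,\d z^\alpha\wedge\d\bar z^\beta$,
$\partial_\alpha=\partial/\partial z^\alpha$ and
$\db_\beta=\partial/\partial\bar z^\beta$. With a function $f$ we associate
the vector fields
\[
W_f=g^{\alpha\bar\beta}(\db_\beta f)\,\partial_\alpha,\qquad
W'_f=g^{\alpha\bar\beta}(\partial_\alpha f)\,\db_\beta,\qquad
X_f=\im(W_f-W'_f).
\]
Then $X_f$ is the Hamiltonian vector field with $i_{X_f}\omega=-\d f$, and
$W'_f=\overline{W_f}$ if $f$ is real.

A \emph{star product of Wick type} is an associative product
$f\star h=fh+\sum_{r\ge1}\nu^rC_r(f,h)$ on $C^\infty(M)[[\nu]]$ with
\[
C_1(f,h)=W_hf=W'_fh,
\]
where the $C_r$ are bidifferential operators that vanish on constants and
involve only holomorphic derivatives of $f$ and only anti-holomorphic
derivatives of $h$. It restricts to open subsets. For holomorphic $u$ and
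anti-holomorphic $v$ we have $f\star u=fu$ and $v\star f=vf$. We denote the
coefficients of the commutator by
\[
c_r(f,h)=C_r(f,h)-C_r(h,f).
\]
Thus $c_1$ is a constant multiple of the Poisson bracket. Our parameter
$\nu$ differs from the one in \cite{Neu03} by a constant factor.

\begin{THEOREM}{\rm\bf(\cite{Kar96,Neu03})}\label{KnownThm}
Let $\star$ and $\star'$ be star products of Wick type on $(M,\omega,I)$.
\begin{enumerate}
\item There is a formal series $K(\star)=\omega+O(\nu)$ of closed
$(1,1)$-forms, the Karabegov form, such that every local formal function
$\Phi$ with $\im\partial\db\Phi=K(\star)$ satisfies
\begin{equation}\label{KarEq}
f\star\partial_\alpha\Phi=f\,\partial_\alpha\Phi+\nu\,\partial_\alpha f,
\qquad
\db_\beta\Phi\star f=\db_\beta\Phi\,f+\nu\,\db_\beta f
\end{equation}
for all $f$. If $K(\star)=K(\star')$ then $\star=\star'$.
\item The operator $C_r$ has order at most $r$ in each argument.
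\item If $\star$ and $\star'$ agree modulo $\nu^r$, then
$(C_r-C'_r)(f,h)=B^{\alpha\bar\beta}\,\partial_\alpha f\,\db_\beta h$ for a
tensor field $B$.
\end{enumerate}
\end{THEOREM}

Part i.) is \cite[Thms.~5.1, 5.2]{Neu03}. Part ii.) is
\cite[Deduction~6.8]{Neu03}, a consequence of the universality of Fedosov's
construction, and iii.) is established in the proof of
\cite[Thm.~5.2]{Neu03}. Conversely, the first equation in (\ref{KarEq})
characterizes the potentials of $K(\star)$. Indeed, if $f\star h=fh$ for
all $f$, then one sees order by order that $h$ is holomorphic, so the
difference of two solutions is annihilated by $\partial\db$.

We shall use the following version of the richness condition of
\cite{GQV06}.

\begin{DEFINITION}\label{RichDef}
Let $\Sy\subseteq C^\infty(M)$ be a linear subspace that is closed under
complex conjugation. A point $m$ is called regular for $\Sy$ if the
differentials at $m$ of the elements of $\Sy$ span a space of dimension at
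least $n$. It is called rich if, in addition, the $3$-jets at $m$ of the
elements of $\Sy+\CC1$ span a space of dimension at least $\binom{n+3}{3}$.
We call $\Sy$ rich if the open set of regular points is not empty and the
rich points are dense in it.
\end{DEFINITION}

The number $\binom{n+3}{3}$ is the dimension of the space of $3$-jets in
$n$ variables. If $\Sy$ is closed under pointwise products, every regular
point is therefore rich.

\section{The Two Halves of the Taylor Series}
\label{TaySec}

For a function $b$ let $\tau_p(b)$ and $\tau'_p(b)$ be the restrictions of
the iterated covariant derivative $\nabla^pb$ to vectors of type $(1,0)$
and to vectors of type $(0,1)$, respectively. The connection preserves
types and is torsion free, and its curvature is of type $(1,1)$. Hence both
tensors are symmetric. For real $b$ they are complex conjugate to each
other.

The following proposition is the leading order of the mechanism described
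in the introduction. The test by anti-holomorphic monomials is that of
\cite[Lemma~4.7, Sublemma~4.8]{Neu03}. In the language of principal symbols
the formulas are known from Karabegov's description of the source and
target maps of a formal symplectic groupoid \cite{Kar05}.

\begin{PROPOSITION}\label{HalfProp}
Let $\star$ be of Wick type, $m\in M$ and $p\ge1$. Let $\ell$ be a function
with $\ell(m)=0$, and let $a$ have the same $p$-jet at $m$ as $\ell^p$.
Then for every function $b$ we have, at the point $m$,
\[
C_p(b,a)=\tau_p(b)(W_\ell,\dots,W_\ell),\qquad
C_p(a,b)=\tau'_p(b)(W'_\ell,\dots,W'_\ell).
\]
\end{PROPOSITION}
\begin{PROOF}
Choose an anti-holomorphic function $v$ near $m$ with $v(m)=0$ and
$\d v(m)=\db\ell(m)$. The purely anti-holomorphic derivatives of $a$ and of
$v^p$ at $m$ agree up to order $p$. By Theorem~\ref{KnownThm}~ii.) it
follows that $C_p(b,a)(m)=C_p(b,v^p)(m)$.

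Put $Ef=f\star v-v\star f=\nu W_vf+O(\nu^2)$. Left multiplication by $v$ is
pointwise, and by associativity it commutes with $E$. Since $v^p$ is also
the $p$-th star power of $v$, we obtain
\[
b\star v^p=(v+E)^pb=\sum_{j=0}^p\binom pj v^{p-j}E^jb .
\]
At $m$ only the term $j=p$ survives, so $C_p(b,v^p)(m)=(W_v^pb)(m)$.

The mixed Christoffel symbols vanish, so the anti-holomorphic form $\d v$
is parallel in all directions of type $(1,0)$. The same is then true of its
metric dual $W_v$. In particular $\nabla_{W_v}W_v=0$, and therefore
$W_v^pb=\tau_p(b)(W_v,\dots,W_v)$. As $W_v(m)=W_\ell(m)$, this is the first
formula. For the second take a holomorphic $u$ with $u(m)=0$ and
$\d u(m)=\partial\ell(m)$, and repeat the argument with the operator
$f\mapsto u\star f-f\star u=\nu W'_uf+O(\nu^2)$.
\end{PROOF}

If $b$ and $\ell$ are real, the proposition gives
\begin{equation}\label{ImEq}
c_p(b,a)(m)=2\im\,\mathrm{Im}\,\tau_p(b)(W_\ell,\dots,W_\ell)(m).
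\end{equation}
The right-hand side does not depend on the higher terms of the Karabegov
form.

\section{Characterization of the Rich Commuting Spaces}
\label{CharSec}

Throughout this section $\star$ is of Wick type and $\Sy$ is a rich space
with
\begin{equation}\label{CommEq}
c_1(a,b)=c_2(a,b)=c_3(a,b)=0\qquad\text{for all }a,b\in\Sy .
\end{equation}
Fix a regular point. Since $\Sy$ is spanned by its real elements, we can
choose real $x^1,\dots,x^n\in\Sy$ and a neighbourhood $V$ of the point on
which $x=(x^1,\dots,x^n)$ is a submersion with connected fibres. We call
these fibres the leaves. We first exploit the first order of the
commutator.

\begin{LEMMA}\label{FrameLem}
\begin{enumerate}
\item The matrix $G^{ij}=C_1(x^i,x^j)$ is real, symmetric and positive
definite. There is a unique frame $Z_1,\dots,Z_n$ of $T^{1,0}V$ with
$Z_ix^j=\delta_i^j$, and $W_{x^j}=G^{ij}Z_i$.
\item The real vector fields $Y_j=\im(Z_j-\overline{Z_j})$ span the tangent
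spaces of the leaves, and the leaves are Lagrangian.
\item A function $f$ on $V$ satisfies $c_1(f,x^j)=0$ for all $j$ if and
only if it is a function of $x$. In particular all elements of $\Sy$ are
functions of $x$ on $V$.
\end{enumerate}
\end{LEMMA}
\begin{PROOF}
The matrix $G$ is the Hermitian Gram matrix of the forms $\partial x^i$. It
is symmetric because $c_1(x^i,x^j)=0$, and hence it is real. It is positive
on real vectors, since for a real function $\partial f$ vanishes only where
$\d f$ does. So $G$ is positive definite and the $\partial x^i$ form a
coframe. Let $Z_i$ be the dual frame. The last claim of i.) follows from
$W_{x^j}x^i=G^{ij}$.

The $n$ fields $Y_j$ are independent and annihilate $x$, so they span the
tangent spaces of the leaves. The same holds for the fields
$X_{x^j}=G^{ij}Y_i$, which are the Hamiltonian vector fields of functions
in involution. This proves ii.). Finally
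$c_1(f,x^j)=-\im G^{ij}Y_if$, which proves iii.).
\end{PROOF}

The second and third order say that the two halves of the Taylor series
agree.

\begin{LEMMA}\label{RealLem}
For $p=2,3$ the functions $\tau_p(x^l)(Z_{i_1},\dots,Z_{i_p})$ are real on
$V$.
\end{LEMMA}
\begin{PROOF}
By continuity it suffices to consider a rich point $m\in V$. By
Lemma~\ref{FrameLem}~iii.) the $3$-jets at $m$ of elements of $\Sy+\CC1$
are $3$-jets of functions of $x$. The latter form a space of dimension
$\binom{n+3}{3}$, so all of them occur.

Let $\xi\in\RR^n$ and $\ell=\xi_j(x^j-x^j(m))$. Choose $a\in\Sy+\CC1$ with
the same $3$-jet as $\ell^p$. Then (\ref{ImEq}) and (\ref{CommEq}) show
that $\tau_p(x^l)(W_\ell,\dots,W_\ell)$ is real at $m$. As $\xi$ varies,
$W_\ell=G^{ij}\xi_jZ_i$ runs through all real linear combinations of the
$Z_i$. Since $\tau_p(x^l)$ is symmetric, the claim follows by polarization.
\end{PROOF}

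Define functions $\Gamma^l_{ij}$ on $V$ by
$\nabla_{Z_i}Z_j=\Gamma^l_{ij}Z_l$.

\begin{PROPOSITION}\label{FlatProp}
The $\Gamma^l_{ij}$ are real functions of $x$. They are the Christoffel
symbols of a flat torsion free connection on the open set
$x(V)\subseteq\RR^n$.
\end{PROPOSITION}
\begin{PROOF}
From $Z_ix^l=\delta_i^l$ we get
\begin{align}
\tau_2(x^l)(Z_i,Z_j)&=-\Gamma^l_{ij},\label{Tau2Eq}\\
\tau_3(x^l)(Z_q,Z_i,Z_j)&=-Z_q\Gamma^l_{ij}
+\Gamma^t_{qi}\Gamma^l_{tj}+\Gamma^t_{qj}\Gamma^l_{it}.\label{Tau3Eq}
\end{align}
By (\ref{Tau2Eq}) and Lemma~\ref{RealLem} the $\Gamma^l_{ij}$ are real and
symmetric in $i,j$. By (\ref{Tau3Eq}) and the same lemma,
$Z_q\Gamma^l_{ij}$ is real as well. Hence
\[
\overline{Z_q}\,\Gamma^l_{ij}=\overline{Z_q\Gamma^l_{ij}}=Z_q\Gamma^l_{ij},
\]
that is, $Y_q\Gamma^l_{ij}=0$. So the $\Gamma^l_{ij}$ are functions of $x$,
and $Z_q$ acts on them as $\partial/\partial x^q$. The symmetry of
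(\ref{Tau3Eq}) in $q$ and $i$ now reads
\[
\frac{\partial\Gamma^l_{qj}}{\partial x^i}
-\frac{\partial\Gamma^l_{ij}}{\partial x^q}
+\Gamma^l_{it}\Gamma^t_{qj}-\Gamma^l_{qt}\Gamma^t_{ij}=0 ,
\]
which says that the curvature vanishes.
\end{PROOF}

By a \emph{tube chart} we mean a holomorphic chart $w=s+\im\theta$ in which
$s$ and $\theta$ range over open balls of $\RR^n$ and $\omega$ has a
potential depending on $s$ only. In such a chart the fields
$\partial/\partial\theta^j$ are commuting holomorphic Killing fields, and
they span a Lagrangian subspace at each point.

\begin{THEOREM}\label{LocThm}
Let $\star$ be a star product of Wick type on a K\"ahler manifold, and let
$\Sy$ be a rich space satisfying (\ref{CommEq}). Then every regular point
lies in a tube chart with the following properties.
\begin{enumerate}
\item All elements of $\Sy$ depend on $s$ only.
\item On any connected open subset of the chart, the real holomorphic
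vector fields annihilating $\Sy$ are exactly the constant real linear
combinations of the $\partial/\partial\theta^j$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
After shrinking $V$, Proposition~\ref{FlatProp} provides real affine
coordinates $\mu^1,\dots,\mu^n$ on $x(V)$, which we regard as functions on
$V$. They satisfy
\[
\tau_2(\mu^l)(Z_i,Z_j)
=\frac{\partial^2\mu^l}{\partial x^i\partial x^j}
-\Gamma^t_{ij}\frac{\partial\mu^l}{\partial x^t}=0 .
\]
By conjugation $\tau'_2(\mu^l)=0$. This means that $W_{\mu^l}$ is parallel
in the directions of type $(0,1)$, so it is a holomorphic vector field.

The $\mu^l$ are in involution, so the fields $X_{\mu^l}$ commute. As the
$W_{\mu^l}$ are holomorphic, the $(1,0)$-part of $[X_{\mu^j},X_{\mu^l}]$ is
$-[W_{\mu^j},W_{\mu^l}]$, so the $W_{\mu^l}$ commute too. They form a frame
by Lemma~\ref{FrameLem}~i.). Hence there are holomorphic coordinates
$w=s+\im\theta$ with $W_{\mu^j}=\partial/\partial w^j$, and then
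$X_{\mu^j}=\partial/\partial\theta^j$. We restrict to a product of balls.
The $X_{\mu^j}$ span the tangent spaces of the leaves, so the elements of
$\Sy$ and the $\mu^j$ depend on $s$ only.

The equation $W_{\mu^j}=\partial/\partial w^j$ says that
$g_{j\bar l}=\partial\mu^j/\partial\bar w^l
=\frac12\,\partial\mu^j/\partial s^l$. This matrix is real and Hermitian,
hence symmetric. Therefore $\mu^j=\frac12\,\partial\Phi_0/\partial s^j$ for
a function $\Phi_0(s)$, and $\Phi_0$ is a potential of $\omega$. So we have
a tube chart, and i.) holds.

A real vector field annihilating $\Sy$ is tangent to the leaves, so it
equals $\gamma^j\,\partial/\partial\theta^j$ with real functions
$\gamma^j$. Its $(1,0)$-part is $\im\gamma^j\,\partial/\partial w^j$. This
is holomorphic if and only if the $\gamma^j$ are constant, which proves
ii.).
\end{PROOF}

\section{Commutativity to All Orders and Karabegov's Form}
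\label{KarSec}

Theorem~\ref{LocThm} restricts only the leading term $\omega$ of the
Karabegov form. In this section we find the condition on the whole form,
and we show that it is also sufficient. The tool is a variant of the
uniqueness theorem \cite[Thm.~5.2]{Neu03}.

\begin{LEMMA}\label{RigidLem}
Let $\star$ and $\star'$ be star products of Wick type for the same
K\"ahler form on the domain of a holomorphic chart $w=s+\im\theta$. If
$s^i\star s^j=s^i\star's^j$ for all $i,j$, then $\star=\star'$.
\end{LEMMA}
\begin{PROOF}
Suppose that the products agree modulo $\nu^r$, and let $B$ be as in
Theorem~\ref{KnownThm}~iii.). Then
$0=(C_r-C'_r)(s^i,s^j)=\frac14B^{i\bar j}$, so they agree modulo
$\nu^{r+1}$.
\end{PROOF}

\begin{THEOREM}\label{AllOrdThm}
Let $\star$ be a star product of Wick type on a K\"ahler manifold $M$ and
let $x:M\to\RR^n$ be a submersion. The following statements are equivalent.
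\begin{enumerate}
\item All smooth functions of $x$ commute with respect to $\star$.
\item Every point lies in a tube chart in which $x$ depends on $s$ only and
$K(\star)=\im\partial\db\Phi$ for a formal function $\Phi$ of $s$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
We begin with a construction in an arbitrary tube chart $V$. For
$c\in\RR^n$ consider the anti-holomorphic involution
$\rho_c(s,\theta)=(s,c-\theta)$. On $V\cap\rho_c(V)$ put
\[
f\star_ch=\rho_c^*\bigl(\rho_c^*h\star\rho_c^*f\bigr).
\]
We have $\rho_c^*\circ\partial_\alpha=\db_\alpha\circ\rho_c^*$, and
$g^{\alpha\bar\beta}$ is a symmetric matrix depending on $s$ only. Hence
$\star_c$ is again a star product of Wick type for $\omega$. Let $\Phi$ be
a potential of $K(\star)$ on $V$. The second equation in (\ref{KarEq}) for
$\star$ and $\Phi$ turns into the first one for $\star_c$ and
$\rho_c^*\Phi$. So $\rho_c^*\Phi$ is a potential of $K(\star_c)$.

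Assume ii.). Then $\rho_c^*\Phi=\Phi$, and so $\star_c=\star$ by
Theorem~\ref{KnownThm}~i.). For functions $f,h$ of $s$ this gives
$(f\star h)(s,\theta)=(h\star f)(s,c-\theta)$. Choosing $c=2\theta$ we
obtain i.).

Assume i.). The functions of $x$ form a rich space for which all points are
regular. Theorem~\ref{LocThm} gives a tube chart $V$ in which $x$ is a
function of $s$, and the map $s\mapsto x$ is a local diffeomorphism. Since
the $C_r$ are bidifferential, all functions of $s$ commute on $V$.

We claim that a formal function $f=f_0+\nu f'$ commuting with all $s^j$
depends on $s$ only. The lowest order gives $c_1(f_0,s^j)=0$, so $f_0$ is a
function of $s$ by Lemma~\ref{FrameLem}~iii.). Then $f_0$ commutes with all
$s^j$, hence so does $f'$, and the claim follows by induction. It applies
to $f=s^j\star s^i$. Therefore
\[
s^i\star_cs^j=\rho_c^*(s^j\star s^i)=s^j\star s^i=s^i\star s^j,
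\]
and Lemma~\ref{RigidLem} gives $\star_c=\star$ for every $c$.

Write $K_{jl}=\partial_j\db_l\Phi$. The equality $K(\star_c)=K(\star)$ says
that $K_{jl}(s,\theta)=K_{lj}(s,c-\theta)$. Taking $c=\theta+\theta'$ for
arbitrary $\theta,\theta'$, we see that $K_{jl}$ is symmetric and
independent of $\theta$. Since $K(\star)$ is closed,
$\partial K_{jl}/\partial s^i$ is totally symmetric. So $K_{jl}$ is the
Hessian of a formal function of $s$, which proves ii.).
\end{PROOF}

The use of $\rho_c$ in the first implication is a form of Gelfand's trick.
The second implication shows that in this situation the reflections needed
for the trick always exist.

\section{Classification of Commutative Algebras of Toeplitz Operators}
\label{ToepSec}

Let $L\to M$ be a Hermitian holomorphic line bundle whose metric is locally
$e^{-\Phi_0}$ with $\im\partial\db\Phi_0=\omega$. Let $\Hk$ be the space of
holomorphic sections of $L^k$ that are square integrable with respect to
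$\omega^n$. For a bounded measurable function $a$, the Toeplitz operator
$T_a=T^{(k)}_a$ on $\Hk$ is multiplication by $a$ followed by the
orthogonal projection onto $\Hk$. We need two properties as $k\to\infty$.

\begin{description}
\item[(T1)] There is a star product of Wick type such that for all
$f,h\in C^\infty_c(M)$ and all $R\ge 1$
\[
\Bigl\|T_fT_h-T_{fh}-\sum_{r=1}^R(-k)^{-r}T_{C_r(f,h)}\Bigr\|=O(k^{-R-1}).
\]
\item[(T2)] For every $m\in M$ there are unit vectors $e_k\in\Hk$, for $k$
large, whose $L^2$-norm outside any fixed neighbourhood of $m$ is
$O(k^{-\infty})$.
\end{description}

Both hold if $M$ is compact \cite{BMS94,Sch00,KS01,MM07}. Our main example
is a bounded symmetric domain $D\subset\CC^n$ with $L$ trivial and $\Phi_0$
a positive multiple of the logarithm of the Bergman kernel on the diagonal.
In this case we allow all real $k$ for which the constants belong to $\Hk$,
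and we call these spaces the \emph{weighted Bergman spaces} of $D$. For the
unit ball we take $\Phi_0=-\log(1-|z|^2)$, which gives the usual weights
$(1-|z|^2)^{k-n-1}$ with $k>n$.

For $D$, property (T1) is known from \cite{Eng02}; see also
\cite[Sect.~7.5]{MM07}, and \cite{ILMM26} for more general non-compact
manifolds. Property (T2) is elementary. In the circled realization of $D$
the function $\Phi_0$ has a strict minimum at $0$ and tends to infinity at
the boundary. So the normalized constants serve for $m=0$, and homogeneity
gives the other points. In all asymptotic statements $k$ runs through the
integers.

\begin{PROPOSITION}\label{AsymProp}
Assume (T1) and (T2), and let $a,b$ be bounded smooth functions with
$\liminf_{k}k^R\|[T_a,T_b]\|=0$. Then $c_r(a,b)=0$ for $r\le R$.
\end{PROPOSITION}
\begin{PROOF}
Otherwise let $r\le R$ be minimal with $c_r(a,b)\ne0$, and choose a point
$m$ where this function does not vanish. Take $e_k$ as in (T2) and a real
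$\chi\in C_c^\infty(M)$ equal to $1$ near $m$. If a bounded function $\phi$
vanishes near $m$, then $\|T_\phi e_k\|=O(k^{-\infty})$. Since
$\langle T_aT_be_k,e_k\rangle=\langle T_be_k,T_{\bar a}e_k\rangle$, it
follows that
\[
\langle[T_a,T_b]e_k,e_k\rangle
=\langle[T_{\chi a},T_{\chi b}]e_k,e_k\rangle+O(k^{-\infty}).
\]
We expand the right-hand side by (T1). For $j<r$ the function
$c_j(\chi a,\chi b)$ vanishes near $m$ and contributes $O(k^{-\infty})$.
Moreover $\langle T_\phi e_k,e_k\rangle\to\phi(m)$ for every bounded
continuous $\phi$. Hence
\[
\langle[T_a,T_b]e_k,e_k\rangle=(-k)^{-r}\bigl(c_r(a,b)(m)+o(1)\bigr),
\]
which contradicts the assumption.
\end{PROOF}

So Theorem~\ref{LocThm} applies to Toeplitz operators on every K\"ahler
manifold with (T1) and (T2). On real analytic manifolds the local
symmetries extend.

\begin{PROPOSITION}\label{GlobProp}
Let $M$ be a complete, simply connected, real analytic K\"ahler manifold
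with (T1) and (T2). Let $\Sy$ be a rich space of bounded smooth functions
such that
\begin{equation}\label{SmallEq}
\liminf_{k\to\infty}k^3\,\|[T_a,T_b]\|=0\qquad\text{for all }a,b\in\Sy,
\end{equation}
and let $U$ be a connected component of the set of regular points.
\begin{enumerate}
\item The real holomorphic vector fields on $M$ that annihilate $\Sy$ on
$U$ form an abelian Lie algebra $\h$ of Killing fields. It has dimension
$n$ and spans a Lagrangian subspace at every point of $U$.
\item If $U$ is dense, or if the elements of $\Sy$ are real analytic, then
all elements of $\Sy$ are invariant under the group $H=\exp\h$.
\end{enumerate}
\end{PROPOSITION}
\begin{PROOF}
By Proposition~\ref{AsymProp} and Theorem~\ref{LocThm} we can cover $U$ by
tube charts having the two properties of that theorem. By Nomizu's theorem
\cite{Nom60}, a Killing field on a connected open subset of a simply
connected real analytic Riemannian manifold extends uniquely to a global
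Killing field. We apply this to the fields $\partial/\partial\theta^j$ of
one chart. By analyticity the extensions are holomorphic and commute.

By Theorem~\ref{LocThm}~ii.), overlapping charts give the same span of
extensions. Since $U$ is connected, all charts give the same span $\h$. The
same part of that theorem and the identity theorem show that $\h$ contains
every real holomorphic vector field annihilating $\Sy$ on $U$. This proves
i.).

Killing fields on a complete manifold are complete, so $H$ is defined. For
$X\in\h$ and $a\in\Sy$ the function $Xa$ vanishes on $U$. Under either
assumption of ii.) it vanishes everywhere.
\end{PROOF}

We can now prove the main result.

\begin{THEOREM}\label{MainThm}
{\rm\bf(Commutativity comes from abelian symmetry)}
Let $D\subset\CC^n$ be a bounded symmetric domain and let $\Sy$ be a rich
space of bounded smooth functions on $D$. Suppose that the set of regular
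points is connected and dense, or that the elements of $\Sy$ are real
analytic. Then the following statements are equivalent.
\begin{enumerate}
\item On every weighted Bergman space of $D$ the $C^*$-algebra generated by
the $T_a$, $a\in\Sy$, is commutative.
\item Condition (\ref{SmallEq}) holds.
\item All elements of $\Sy$ are invariant under a connected abelian Lie
subgroup $H\subset\Aut(D)$ that has a Lagrangian orbit.
\end{enumerate}
In this case $H$ is unique and has dimension $n$, and its Lie algebra is
maximal abelian in the Lie algebra of $\Aut(D)$.
\end{THEOREM}
\begin{PROOF}
Clearly i.) implies ii.), and ii.) implies iii.) by
Proposition~\ref{GlobProp}.

That iii.) implies i.) is an instance of the multiplicity-free principle of
\cite{DOQ15}, and for the ball it is proved in \cite{QV07}. We include the
short argument. The universal cover of the identity component of $\Aut(D)$
has a unitary representation $\pi$ on $\Hk$, given by composition and
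multiplication by a power of the Jacobian. It satisfies
$\pi(g)T_a\pi(g)^{-1}=T_{a\circ g^{-1}}$, and $\pi(g)$ maps the reproducing
kernel at $m$ to a non-zero multiple of the one at $gm$. Let $\widetilde H$
be the connected subgroup of the cover with the same Lie algebra as $H$. It
is abelian, so $\pi(\widetilde H)$ generates an abelian von Neumann algebra
$\mathcal M$.

Let $m$ lie on a Lagrangian orbit. This orbit is totally real of dimension
$n$, so a holomorphic function vanishing on it is zero. Hence the
reproducing kernel at $m$ is a cyclic vector for $\mathcal M$. An abelian
von Neumann algebra with a cyclic vector equals its commutant. Each $T_a$
with $a\in\Sy$ commutes with $\mathcal M$ and therefore lies in
$\mathcal M$. This proves i.).

The Lie algebra of any group as in iii.) has dimension at least $n$ and is
contained in the algebra $\h$ of Proposition~\ref{GlobProp}. So it equals
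$\h$, which gives uniqueness. Finally, let $X$ belong to the Lie algebra of
$\Aut(D)$ and commute with $\h$. In one of our tube charts the coefficients
of its $(1,0)$-part are holomorphic and independent of $\theta$, hence
constant. So $X=X_1+IX_2$ with $X_1,X_2\in\h$. Then both $X_2$ and $IX_2$
are complete, and their flows define holomorphic maps $\CC\to D$. By
Liouville's theorem $X_2=0$.
\end{PROOF}

\begin{REMARK}
{\rm The hypotheses exclude none of the groups in iii.). If $H$ has a
Lagrangian orbit, then by analyticity all its orbits are isotropic. They
are Lagrangian outside a proper complex analytic subset, whose complement
is connected and dense. Bounded smooth functions of the moment map show
that the points of this complement are regular for the algebra of all
$H$-invariant bounded smooth functions. So this algebra satisfies the
assumptions of Theorem~\ref{MainThm}.}
\end{REMARK}

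The maximal abelian subalgebras of $\mathfrak{su}(n,1)$ form $n+2$
conjugacy classes \cite{ORWZ90}. The corresponding groups are listed in
\cite{QV07,QV08} as the quasi-elliptic, quasi-parabolic, quasi-hyperbolic,
nilpotent and quasi-nilpotent ones. This gives the expected answer for the
ball.

\begin{DEDUCTION}
Let $D$ be the unit ball and let $\Sy$ be as in Theorem~\ref{MainThm}. The
Toeplitz operators with symbols in $\Sy$ commute on all weighted Bergman
spaces if and only if, after an automorphism of the ball, $\Sy$ is
contained in one of the $n+2$ model classes of symbols of \cite{QV07}.
\end{DEDUCTION}

In the compact case the existence of a rich commuting space restricts the
manifold itself.

\begin{DEDUCTION}
Let $M$ be a compact, simply connected, real analytic K\"ahler manifold
with a line bundle $L$ as above. If some rich space of smooth functions
satisfies (\ref{SmallEq}), then $M$ is a toric K\"ahler manifold.
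\end{DEDUCTION}
\begin{PROOF}
Take $\h$ from Proposition~\ref{GlobProp}~i.). The closure of $\exp\h$ in
the compact group of holomorphic isometries is a torus of dimension at
least $n$. Its action is effective, and it is Hamiltonian because $M$ is
simply connected. Hence its dimension is exactly $n$.
\end{PROOF}

For example, consider a complex Grassmannian other than a projective space,
with its invariant metric. The rank of its isometry group is smaller than
its complex dimension. So there is no completely integrable system on it
for which the Toeplitz operators of all polynomials in the Hamiltonians
commute.

\section{Commutativity without Symmetry}
\label{CliffSec}

With fewer than $n$ independent symbols, commutative algebras also arise
from non-abelian groups that act without multiplicities \cite{DOQ15}. One
may ask whether every \emph{algebra} of symbols with commuting Toeplitz
operators consists of invariants of such a group. We show that this is not
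so.

Let $e\ge7$, $n=2^e$ and $N=2e+1$. Choose Hermitian matrices
$P_1,\dots,P_N$ that act irreducibly on $\CC^n$ and satisfy
$P_jP_l+P_lP_j=2\delta_{jl}$. Put
\[
q_j(z)=\langle P_jz,z\rangle,\qquad Q=q_1^2+\dots+q_N^2,\qquad
P_\xi=\xi^jP_j .
\]
The quartic $|z|^4-2Q$ is one of the isoparametric polynomials of Ferus,
Karcher and M\"unzner \cite{FKM81}. Let $\Sy_Q$ be the algebra of all
functions $F(|z|^2,Q(z))$ on the unit ball, where $F$ is a bounded Borel
function.

\begin{THEOREM}\label{CliffThm}
\begin{enumerate}
\item The Toeplitz operators with symbols in $\Sy_Q$ commute on every
weighted Bergman space of the ball.
\item Let $H'$ be any group of automorphisms of the ball that leaves all
elements of $\Sy_Q$ invariant. Then there are $H'$-invariant bounded smooth
symbols whose Toeplitz operators do not commute on $\Hk$ for any
sufficiently large integer $k$.
\end{enumerate}
\end{THEOREM}
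\begin{PROOF}
i.) Let $\mathcal P_d$ be the space of homogeneous holomorphic polynomials
of degree $d$, regarded as a subspace of $L^2(S)$, where $S$ is the unit
sphere. For a function $\phi$ on $S$ let $\mathsf T_\phi$ be the
compression to $\mathcal P_d$ of multiplication by $\phi$. The weight and
the symbols are invariant under $z\mapsto e^{\im t}z$, so each $T_a$ with
$a\in\Sy_Q$ preserves $\mathcal P_d$. Integrating over the radius shows
that its restriction is $\mathsf T_\phi$ for a bounded Borel function
$\phi$ of $Q$. Such a $\phi$ is an $L^1(S)$-limit of polynomials in $Q$,
and $\mathcal P_d$ has finite dimension. It therefore suffices to show that
the operators $\mathsf T_{Q^j}$ commute.

The matrices $P_jP_l$ with $j<l$ span a Lie algebra
$\mathfrak k\cong\mathfrak{so}(N)$. Together with the $\im P_j$ they span
$\mathfrak g\cong\mathfrak{so}(N+1)$, and
$\mathfrak k\subset\mathfrak g\subset\mathfrak u(n)$. Let $\mathcal E$ be
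the unital complex algebra of operators on $\mathcal P_d$ generated by the
action of $\mathfrak g$. It is closed under adjoints.

For $\xi\in\RR^N$ with $|\xi|<1$ put $A=(1+P_\xi)^{-1/2}$. For
$u,v\in\mathcal P_d$ we compute
$\int_{\CC^n}u\bar v\,e^{-\langle(1+P_\xi)z,z\rangle}$ in polar
coordinates, once directly and once after substituting $Az$ for $z$. This
gives
\[
\int_Su\bar v\,(1+\xi^jq_j)^{-n-d}
=\det(1+P_\xi)^{-1}\int_S(u\circ A)\,\overline{(v\circ A)} .
\]
Since $P_\xi^2=|\xi|^2$, the matrix $A$ is a scalar multiple of
$\exp(\beta P_\xi)$ for some real $\beta$. So the operator
$u\mapsto u\circ A$ lies in $\mathcal E$, and hence so does
$\mathsf T_\phi$ for $\phi=(1+\xi^jq_j)^{-n-d}$. Differentiating at $\xi=0$
we find that $\mathsf T_\phi\in\mathcal E$ for every polynomial $\phi$ in
the $q_j$.

The algebra $\mathfrak k$ acts on the span of the $q_j$ by rotations, so
$Q$ is $\mathfrak k$-invariant. Thus $\mathsf T_{Q^j}$ lies in the
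commutant of $\mathfrak k$ in $\mathcal E$. Now $\mathcal E$ is the direct
sum of the full matrix algebras of the inequivalent irreducible
$\mathfrak g$-modules occurring in $\mathcal P_d$. By the branching rule
for $\mathfrak{so}(N)\subset\mathfrak{so}(N+1)$ \cite[Sect.~8.1]{GW09},
each of these modules is multiplicity-free over $\mathfrak k$. So the
commutant is commutative.

ii.) The group $H'$ preserves $|z|$, so it fixes the origin and is unitary.
It is therefore contained in the compact stabilizer $H_Q$ of $Q$ in $U(n)$.
By Lemma~\ref{StabLem},
\[
\dim H_Q\le e(2e+1)+1<2^e=n .
\]
So the principal orbits of $H_Q$ have codimension greater than $n$. By the
slice theorem there are $n+1$ real, compactly supported, $H_Q$-invariant
smooth functions on the ball whose differentials are independent at some
point. They cannot be in involution, so two of them satisfy
$c_1(a,b)\ne0$. Proposition~\ref{AsymProp} with $R=1$ gives
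$\liminf_kk\|[T_a,T_b]\|>0$.
\end{PROOF}

\section*{Outlook and Further Questions}

We close with some questions that our arguments leave open.
\begin{enumerate}
\item If the symbols are only smooth and the regular set is disconnected,
Proposition~\ref{GlobProp} gives an abelian group for each component. We
have not shown that these groups coincide. This seems to require
information beyond all orders in $1/k$.
\item Our proof uses smooth symbols and an unbounded set of weights. It
says nothing about merely measurable symbols or about a single Bergman
space.
\item For domains of higher rank, Theorem~\ref{MainThm} reduces the
classification to that of the abelian subalgebras with a Lagrangian orbit.
It would be useful to have an explicit list.
\item Theorem~\ref{CliffThm} suggests asking which other isoparametric
foliations give commuting Toeplitz operators. Equation (\ref{ImEq})
provides necessary conditions for any number of independent symbols.
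\end{enumerate}

\appendix
\section{The Stabilizer of the Clifford Quartic}
\label{StabSec}

We keep the notation of Section~\ref{CliffSec}. The following estimate is
of the kind used in \cite{FKM81} to exhibit inhomogeneous isoparametric
hypersurfaces. We give a direct proof.

\begin{LEMMA}\label{StabLem}
The stabilizer $H_Q$ of $Q$ in $U(n)$ has dimension at most
$\binom N2+1$.
\end{LEMMA}
\begin{PROOF}
We treat $z$ and $\bar z$ as independent variables, so that the $q_j$
become quadratic forms on $\CC^{2n}$. Let $0\ne\xi\in\CC^N$, and choose
$\eta$ with $2\sum_j\xi^j\eta^j=1$. Then $P_\xi P_\eta+P_\eta P_\xi=1$, so
$P_\xi$ has rank at least $n/2$. Hence the differential of $\xi^jq_j$
vanishes on a subspace of dimension at most $n$.

It follows that the set where $\d q_1,\dots,\d q_N$ are dependent has
dimension at most $n+N-1$, and this is at most $2n-N$. Outside that set the
common zero locus of the $q_j$ is smooth of codimension $N$. So the zero
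locus has codimension $N$, and the $q_j$ form a regular sequence.

Let $X$ belong to the Lie algebra of $H_Q$. Differentiating $Q$ along $X$
gives
\[
\sum_jq_j(z)\,\langle[P_j,X]z,z\rangle=0 .
\]
All syzygies of a regular sequence are generated by the Koszul relations.
Comparing degrees, we obtain $[P_j,X]=\sum_l\gamma_{jl}P_l$ with a constant
skew-symmetric matrix $\gamma$. This matrix is unique, and it is real
because $[P_j,X]$ and the $P_l$ are Hermitian. The kernel of the linear map
$X\mapsto\gamma$ consists of matrices commuting with all $P_j$. By
irreducibility it is $\im\RR\cdot1$, and the estimate follows.
\end{PROOF}

\begin{thebibliography}{99}

\bibitem{Ber74}
{\sc Berezin, F. A.:} {\it Quantization.} Math. USSR Izv. {\bf 8},
1109--1165 (1974).

\bibitem{BMS94}
{\sc Bordemann, M., Meinrenken, E., Schlichenmaier, M.:} {\it Toeplitz
quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits.}
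Commun. Math. Phys. {\bf 165}, 281--296 (1994).

\bibitem{BW97}
{\sc Bordemann, M., Waldmann, S.:} {\it A Fedosov star product of Wick type
for K\"ahler manifolds.} Lett. Math. Phys. {\bf 41}, 243--253 (1997).

\bibitem{DOQ15}
{\sc Dawson, M., \'Olafsson, G., Quiroga-Barranco, R.:} {\it Commuting
Toeplitz operators on bounded symmetric domains and multiplicity-free
restrictions of holomorphic discrete series.} J. Funct. Anal. {\bf 268},
1711--1732 (2015).

\bibitem{ORWZ90}
{\sc del Olmo, M. A., Rodr\'{\i}guez, M. A., Winternitz, P., Zassenhaus,
H.:} {\it Maximal abelian subalgebras of pseudounitary Lie algebras.}
Linear Algebra Appl. {\bf 135}, 79--151 (1990).

\bibitem{Eng02}
{\sc Engli\v{s}, M.:} {\it Weighted Bergman kernels and quantization.}
Commun. Math. Phys. {\bf 227}, 211--241 (2002).

\bibitem{FKM81}
{\sc Ferus, D., Karcher, H., M\"unzner, H.-F.:} {\it Cliffordalgebren und
neue isoparametrische Hyperfl\"achen.} Math. Z. {\bf 177}, 479--502 (1981).

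\bibitem{GW09}
{\sc Goodman, R., Wallach, N. R.:} {\it Symmetry, Representations, and
Invariants.} Graduate Texts in Mathematics {\bf 255}, Springer (2009).

\bibitem{GQV06}
{\sc Grudsky, S., Quiroga-Barranco, R., Vasilevski, N.:} {\it Commutative
$C^*$-algebras of Toeplitz operators and quantization on the unit disk.}
J. Funct. Anal. {\bf 234}, 1--44 (2006).

\bibitem{ILMM26}
{\sc Ioos, L., Lu, W., Ma, X., Marinescu, G.:} {\it Berezin-Toeplitz
quantization of non-compact manifolds.} Preprint, arXiv:2605.19079 (2026).

\bibitem{Kar96}
{\sc Karabegov, A. V.:} {\it Deformation quantizations with separation of
variables on a K\"ahler manifold.} Commun. Math. Phys. {\bf 180}, 745--755
(1996).

\bibitem{Kar05}
{\sc Karabegov, A. V.:} {\it Formal symplectic groupoid of a deformation
quantization.} Commun. Math. Phys. {\bf 258}, 223--256 (2005).

\bibitem{KS01}
{\sc Karabegov, A. V., Schlichenmaier, M.:} {\it Identification of
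Berezin-Toeplitz deformation quantization.} J. reine angew. Math.
{\bf 540}, 49--76 (2001).

\bibitem{MM07}
{\sc Ma, X., Marinescu, G.:} {\it Holomorphic Morse Inequalities and
Bergman Kernels.} Progress in Mathematics {\bf 254}, Birkh\"auser (2007).

\bibitem{Neu03}
{\sc Neumaier, N.:} {\it Universality of Fedosov's construction for star
products of Wick type on pseudo-K\"ahler manifolds.} Rep. Math. Phys.
{\bf 52}, 43--80 (2003). Statements are numbered as in the arXiv version.

\bibitem{Nom60}
{\sc Nomizu, K.:} {\it On local and global existence of Killing vector
fields.} Ann. of Math. {\bf 72}, 105--120 (1960).

\bibitem{QS21}
{\sc Quiroga-Barranco, R., S\'anchez-Nungaray, A.:} {\it Moment maps of
Abelian groups and commuting Toeplitz operators acting on the unit ball.}
J. Funct. Anal. {\bf 281}, 109039 (2021).

\bibitem{QV07}
{\sc Quiroga-Barranco, R., Vasilevski, N.:} {\it Commutative $C^*$-algebras
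of Toeplitz operators on the unit ball, I. Bargmann-type transforms and
spectral representations of Toeplitz operators.} Integral Equations
Operator Theory {\bf 59}, 379--419 (2007).

\bibitem{QV08}
{\sc Quiroga-Barranco, R., Vasilevski, N.:} {\it Commutative $C^*$-algebras
of Toeplitz operators on the unit ball, II. Geometry of the level sets of
symbols.} Integral Equations Operator Theory {\bf 60}, 89--132 (2008).

\bibitem{Sch00}
{\sc Schlichenmaier, M.:} {\it Deformation quantization of compact K\"ahler
manifolds by Berezin-Toeplitz quantization.} In: Conf\'erence Mosh\'e Flato
1999, Vol.~II, Kluwer, 289--306 (2000).

\bibitem{Vas10}
{\sc Vasilevski, N.:} {\it Quasi-radial quasi-homogeneous symbols and
commutative Banach algebras of Toeplitz operators.} Integral Equations
Operator Theory {\bf 66}, 141--152 (2010).

\end{thebibliography}
\end{document}
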